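\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{\bf Counting colorings with no rainbow arithmetic progression: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small\noindent{\bf Abstract:}
Fix integers $r\ge k\ge 3$. Lin, Wang and Zhou proved with hypergraph containers that $[n]$ has $\big(\binom{r}{k-1}+o(1)\big)(k-1)^n$ colorings with $r$ colors and no rainbow $k$-term arithmetic progression, and that for large $n$ every proper subset of $[n]$ has fewer. We give a short proof that needs no containers, supersaturation or stability analysis. It rests on an elementary counting identity for a two-player game. The only result used without proof is Szemer\'edi's theorem, which the statement itself implies. The argument also gives an exponentially small relative error.
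\end{minipage}
\end{center}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. By a \textit{$k$-AP} we mean a set of integers $\{a,a+d,\dots,a+(k-1)d\}$ with $d\ge1$, and by an \textit{$r$-coloring} of $S\subseteq[n]$ any map $\chi:S\to[r]$. A $k$-AP in $S$ is \textit{rainbow} when $\chi$ is injective on it, and $\chi$ is \textit{rainbow $k$-AP-free} when this never happens. We denote the number of such $r$-colorings of $S$ by $g_{r,k}(S)$.

A set without $k$-APs can be colored arbitrarily, so a bound on $g_{r,k}(S)$ for all $S$ has to take the size of such sets into account. The following classical result does this.

\begin{theorem}[Szemer\'edi~\cite{Sz}]\label{thm:sz}
Let $\rho_k(n)$ be the largest size of a subset of $[n]$ containing no $k$-AP. For each fixed $k\ge3$ we have $\rho_k(n)=o(n)$.
\end{theorem}

Questions about which structure has the most colorings avoiding a given pattern go back to Erd\H{o}s and Rothschild~\cite{Er}. Rainbow patterns have been treated for triangles in graphs~\cite{BL,BBH} and for sums of integers~\cite{CJLWZ}. Li, Broersma and Wang~\cite{LBW} settled the problem for $3$-APs, and Lin, Wang and Zhou~\cite{LWZ} settled it for all $k$. The proof in~\cite{LWZ} starts from the hypergraph container theorem~\cite{BMS,ST}. It then uses supersaturation and a stability analysis to show that each large container has almost constant palette, counts the colorings that deviate from this palette, and finally treats the sets of intermediate density by a separate argument. The recent work of Li and Wang~\cite{LW} on generalized Sidon equations also proceeds by containers and stability. We know of no earlier proof for $k$-APs by another route.

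The colorings with fewer than $k$ colors are all rainbow $k$-AP-free. Let $f(S)$ be their number. Choosing $k-1$ colors, and discarding for the lower bound the colorings that miss one of them, we get
\begin{equation}\label{eq:few}
\binom{r}{k-1}\Big((k-1)^{|S|}-(k-1)(k-2)^{|S|}\Big)\le f(S)\le\binom{r}{k-1}(k-1)^{|S|}.
\end{equation}
We bound the remaining colorings directly, for all sets $S$ at once.

\begin{theorem}\label{thm:upper}
Let $r\ge k\ge3$, let $\gamma=k^{-k^2-8}$, and let $n$ be sufficiently large in terms of $r$ and $k$. Then every $S\subseteq[n]$ satisfies
\[
g_{r,k}(S)\le f(S)+e^{-\gamma n}(k-1)^n .
\]
\end{theorem}

The main theorem of~\cite{LWZ} follows immediately.

\begin{theorem}[Lin, Wang and Zhou {\cite[Theorem 1.4]{LWZ}}]\label{thm:main}
Fix $r\ge k\ge3$. If $n$ is sufficiently large, then $g_{r,k}(S)<g_{r,k}([n])$ whenever $S\subsetneq[n]$. Furthermore,
\[
\lim_{n\to\infty}\frac{g_{r,k}([n])}{(k-1)^n}=\binom{r}{k-1}.
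\]
\end{theorem}

\noindent\textit{Remark.} Theorem~\ref{thm:upper} strengthens \cite[Theorem 1.3]{LWZ}, which assumes $|S|\ge(1-r^{-3}/2)n$ and has $e^{-\Theta(n/\log n)}$ in place of $e^{-\gamma n}$. Our only outside input is Theorem~\ref{thm:sz}. It is used in~\cite{LWZ} as well, and it cannot be avoided, because Theorem~\ref{thm:main} implies it (see Section~\ref{sec:remarks}).
\medskip

The proof uses the lex game of Felszeghy, R\'ath and R\'onyai~\cite{FRR}. One player colors $S$ from left to right, and the other may forbid $w(x)$ colors at the point $x$. The size of any family of colorings equals the number of functions $w$ for which the first player can stay inside the family. For rainbow $k$-AP-free families, Theorem~\ref{thm:sz} forces $w\le k-2$ at all but $o(n)$ points, which leaves at most $e^{o(n)}(k-1)^n$ functions. Once $k$ points with distinct colors are suitably fixed, there are also linearly many disjoint sets of bounded size on which $w$ cannot be identically $k-2$. This gives the exponential saving. The idea of gaining such a factor from many progressions through a point of known color comes from~\cite{LBW} and \cite[Lemma 4.3]{LWZ}. The game lets us use it without first finding a dominant palette.
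\bigskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} contains a simple packing of progressions and the counting identity for the game. Theorems~\ref{thm:upper} and~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:main}, and Section~\ref{sec:remarks} adds two comments.

\section{Notation and preliminaries}\label{sec:prelim}

\noindent{\bf Notation.} The integers $r\ge k\ge3$ are fixed, and $m=\lfloor n/(3k^2)\rfloor$. Asymptotic notation refers to $n\to\infty$ and is uniform over $S\subseteq[n]$.

\subsection{Stars of {\it k}-APs in [{\it n}]}

Fix $a_1<\dots<a_k$ in $[n]$. For an integer $b<a_1$ and $i\in[k]$, let
\[
L_i(b)=\{b-j(a_i-b):1\le j\le k-2\}.
\]
Thus $L_i(b)\cup\{b,a_i\}$ is the $k$-AP whose last two terms are $b$ and $a_i$. We call
\[
G(b)=\{b\}\cup L_1(b)\cup\dots\cup L_k(b)
\]
a \textit{star} if the sets $L_i(b)$ are pairwise disjoint. A star has fewer than $k^2$ points, and $b$ is the largest of them.

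\begin{proposition}\label{prop:stars}
If $a_k>n/2$ and $a_k-a_1\le m$, then $[n]$ contains at least $m/k^4$ pairwise disjoint stars.
\end{proposition}

\begin{proof}
Consider the $m$ integers $b$ with $km\le a_1-b<(k+1)m$. For each of them and each $j\in[k-2]$,
\[
j(a_k-b)\le j(a_1-b)+jm<(j+1)(a_1-b).
\]
So the numbers $j(a_i-b)$ are pairwise distinct and $G(b)$ is a star. It lies in $[n]$, since its least point is
\[
a_k-(k-1)(a_k-b)>n/2-(k-1)(k+2)m\ge0 .
\]
The expressions $b$ and $b-j(a_i-b)$ are strictly increasing in $b$, so an integer belongs to at most $k^2$ of these $m$ stars. Hence each star meets at most $k^4$ of them, itself included, and a greedy choice gives at least $m/k^4$ disjoint ones.
\end{proof}

\subsection{The lex game}

\begin{definition}[Budget, lex game]
Let $\F$ be a family of $r$-colorings of $S\subseteq[n]$. A \textit{budget} is a function $w:S\to\{0,1,2,\dots\}$. Two players, Lea and Stan, who both know $\F$ and $w$, visit the points of $S$ in increasing order. At the point $x$, Lea forbids at most $w(x)$ colors, and Stan then gives $x$ a color of $[r]$ that is not forbidden. Stan wins if he colors all of $S$ and the resulting coloring belongs to $\F$. Let $W(\F)$ be the set of budgets for which he has a winning strategy.
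\end{definition}

A budget in $W(\F)$ takes only values less than $r$, since otherwise Lea could forbid every color at some point.

The next identity is known. By~\cite{FRR}, the winning budgets are the exponents of the lexicographic standard monomials of the point set $\F$, and there are $|\F|$ of those. For $r=2$ it is the order-shattering form of the Sauer--Shelah lemma, due to Anstee, R\'onyai and Sali~\cite{ARS}. We include a direct proof.

\begin{proposition}\label{prop:game}
Every family $\F$ of $r$-colorings of $S$ satisfies $|W(\F)|=|\F|$.
\end{proposition}

\begin{proof}
We induct on $|S|$. If $S=\emptyset$, there is one coloring and one budget, and Stan wins exactly when $\F\ne\emptyset$. Otherwise let $x=\min S$, and let $\F_c$ consist of the restrictions to $S\setminus\{x\}$ of those $\chi\in\F$ with $\chi(x)=c$. For a budget $u$ on $S\setminus\{x\}$, let $N(u)$ be the number of colors $c$ with $u\in W(\F_c)$. Stan wins for an extension $w$ of $u$ exactly when Lea cannot forbid all these colors at $x$, that is, when $0\le w(x)<N(u)$. Therefore
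\[
|W(\F)|=\sum_u N(u)=\sum_{c=1}^r|W(\F_c)|=\sum_{c=1}^r|\F_c|=|\F|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $\F$ be a family of $r$-colorings of $S\subseteq[n]$. Call $G\subseteq[n]$ a \textit{trap} for $\F$ if $1\le|G|\le k^2$ and there is no $w\in W(\F)$ with
\[
G\subseteq\{x\in S:w(x)=k-2\}.
\]
Our first lemma says that each of several disjoint traps saves a constant factor. Its case $t=0$ is a Sauer--Shelah type bound of a kind familiar for large alphabets; see~\cite{Al,CP,HMMS}.

\begin{lemma}\label{lem:count}
Let $\F$ be a family of rainbow $k$-AP-free $r$-colorings of $S\subseteq[n]$ with $t$ pairwise disjoint traps. Then
\[
|\F|\le e^{o(n)}(k-1)^n\big(1-k^{-k^2}\big)^t,
\]
where the term $o(n)$ depends only on $n$, $r$ and $k$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:game}, it suffices to count the budgets $w\in W(\F)$. Given such a budget, let $T=\{x\in S:w(x)\ge k-1\}$. If $T$ contained a $k$-AP, Lea would win by forbidding at each of its terms the colors of the earlier terms. Hence $|T|\le\rho:=\rho_k(n)$. By Theorem~\ref{thm:sz}, the number of possible pairs $(T,w|_T)$ is at most
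\[
\sum_{j=0}^{\rho}\binom nj r^j\le\Big(\frac{ern}{\rho}\Big)^{\rho}=e^{o(n)}.
\]
The budget is determined by this pair and the function $w':[n]\to\{0,\dots,k-2\}$ that equals $w$ on $S\setminus T$ and $0$ elsewhere. Since $k-2\ne0$, the function $w'$ is not identically $k-2$ on any of the disjoint traps $G_1,\dots,G_t$. So the number of choices for $w'$ is at most
\[
(k-1)^n\prod_{s=1}^t\big(1-(k-1)^{-|G_s|}\big)\le(k-1)^n\big(1-k^{-k^2}\big)^t.\qedhere
\]
\end{proof}

We apply this to the following families. Given points $a_1<\dots<a_k$ of $S$ and distinct colors $c_1,\dots,c_k$, their \textit{class} consists of the rainbow $k$-AP-free $r$-colorings $\chi$ of $S$ such that
\begin{enumerate}
\item[(i)] $\chi(a_i)=c_i$ for all $i\in[k]$;
\item[(ii)] $\chi(x)\in\{c_2,\dots,c_{k-1}\}$ for all $x\in S$ with $a_1<x<a_k$.
\end{enumerate}

\begin{lemma}\label{lem:traps}
Every class with $a_k>n/2$ has at least $m/k^4$ pairwise disjoint traps.
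\end{lemma}

\begin{proof}
Each singleton $\{x\}$ with $a_1<x<a_k$ is a trap. Indeed, if $x\in S$ and $w(x)=k-2$, then by (ii) Lea wins by forbidding $c_2,\dots,c_{k-1}$ at $x$. This proves the lemma when $a_k-a_1>m$.

When $a_k-a_1\le m$, it is enough by Proposition~\ref{prop:stars} to show that every star $G(b)\subseteq[n]$ is a trap. Suppose that $G(b)\subseteq S$ and that $w=k-2$ on $G(b)$. We give a winning strategy for Lea, writing $\chi$ for the coloring built by Stan.

At each of the $k-2$ points of $L_i(b)$, she forbids $c_i$ and the colors already used on $L_i(b)$, at most $k-2$ colors in all. These instructions do not conflict, as the sets $L_i(b)$ are disjoint. When play reaches $b$, each of the sets
\[
C_i=\{c_i\}\cup\chi(L_i(b)),\qquad i\in[k],
\]
therefore has exactly $k-1$ elements. They are not all equal, because their union contains $c_1,\dots,c_k$. Hence $|C_1\cap\dots\cap C_k|\le k-2$, and Lea forbids this intersection at $b$. Now $\chi(b)\notin C_i$ for some $i$. If Stan goes on to give $a_i$ the color $c_i$, then $L_i(b)\cup\{b,a_i\}$ is a rainbow $k$-AP. If he does not, then (i) fails. Either way he loses.
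\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Every rainbow $k$-AP-free coloring $\chi$ of $S$ with at least $k$ colors belongs to a class. To see this, choose $a_1<\dots<a_k$ in $S$ with distinct colors $c_i=\chi(a_i)$ so that $a_k-a_1$ is as small as possible. A point violating (ii) would have a color different from $c_1$ or different from $c_k$. It could then replace $a_k$ or $a_1$, respectively, contrary to minimality.

There are at most $(rn)^k$ classes. In bounding the size of one of them we may assume that $a_k>n/2$, since otherwise the reflection $x\mapsto n+1-x$ turns it into a class for the reflected set that has this property. Lemmas~\ref{lem:count} and~\ref{lem:traps} now give
\[
g_{r,k}(S)-f(S)\le(rn)^k\,e^{o(n)}(k-1)^n\exp\big(-k^{-k^2-4}m\big).
\]
Since $m=\lfloor n/(3k^2)\rfloor$ and $\gamma<k^{-k^2-6}/3$, the right side is at most $e^{-\gamma n}(k-1)^n$ for large $n$.
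\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Since $g_{r,k}([n])\ge f([n])$, the bounds~\eqref{eq:few} and Theorem~\ref{thm:upper} yield
\[
g_{r,k}([n])=\bigg(\binom{r}{k-1}+o(1)\bigg)(k-1)^n,
\]
which is the required limit. If $S\subsetneq[n]$, then $|S|\le n-1$, and the same two results yield
\[
g_{r,k}(S)\le\bigg(\frac1{k-1}\binom{r}{k-1}+e^{-\gamma n}\bigg)(k-1)^n .
\]
As $k-1\ge2$, this is less than $g_{r,k}([n])$ once $n$ is large in terms of $r$ and $k$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Any proof of Theorem~\ref{thm:main} must either use or reprove Szemer\'edi's theorem. Indeed, if $S\subseteq[n]$ is a largest set with no $k$-AP, then for fixed $r\ge k$ and large $n$, Theorem~\ref{thm:main} gives
\[
r^{\rho_k(n)}=g_{r,k}(S)\le g_{r,k}([n])\le2\binom{r}{k-1}(k-1)^n .
\]
Thus $\limsup_{n\to\infty}\rho_k(n)/n\le\log(k-1)/\log r$, and letting $r\to\infty$ recovers Theorem~\ref{thm:sz}.

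The version of Theorem~\ref{thm:main} for cyclic groups, \cite[Corollary 6.1]{LWZ}, also follows. Identify $\mathbb Z_n$ with $[n]$. Every $k$-AP in $[n]$ is a $k$-AP in $\mathbb Z_n$, so the number of $r$-colorings of $S$ with no rainbow cyclic $k$-AP lies between $f(S)$ and $g_{r,k}(S)$. The argument of Section~\ref{sec:main} then applies unchanged.

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, On the density of sets of vectors, \textit{Discrete Math.} 46 (1983), 199--202.

\bibitem{ARS} R.~P.~Anstee, L.~R\'onyai and A.~Sali, Shattering news, \textit{Graphs Combin.} 18 (2002), 59--73.

\bibitem{BL} J.~Balogh and L.~Li, The typical structure of Gallai colorings and their extremal graphs, \textit{SIAM J. Discrete Math.} 33 (2019), 2416--2443.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \textit{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BBH} J.~de~O.~Bastos, F.~S.~Benevides and J.~Han, The number of Gallai $k$-colorings of complete graphs, \textit{J. Combin. Theory Ser. B} 144 (2020), 1--13.

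\bibitem{CP} M.~Charikar and C.~Pabbaraju, A characterization of list learnability, arXiv:2211.04956 (2022).

\bibitem{CJLWZ} Y.~Cheng, Y.~Jing, L.~Li, G.~Wang and W.~Zhou, Integer colorings with forbidden rainbow sums, \textit{J. Combin. Theory Ser. A} (2023); arXiv:2005.14384.

\bibitem{Er} P.~Erd\H{o}s, Some new applications of probability methods to combinatorial analysis and graph theory, \textit{Congr. Numer.} 10 (1974), 39--51.

\bibitem{FRR} B.~Felszeghy, B.~R\'ath and L.~R\'onyai, The lex game and some applications, \textit{J. Symbolic Comput.} 41 (2006), 663--681.

\bibitem{HMMS} S.~Hanneke, Q.~Meng, S.~Moran and A.~Shaeiri, An optimal Sauer lemma over $k$-ary alphabets, arXiv:2604.12952 (2026).

\bibitem{LBW} X.~Li, H.~Broersma and L.~Wang, Integer colorings with no rainbow 3-term arithmetic progression, \textit{Electron. J. Combin.} 29(2) (2022), P2.28.

\bibitem{LW} X.~Li and R.~Wang, On the rainbow Cameron--Erd\H{o}s problem with respect to generalized Sidon sets of multidimensional grids, arXiv:2604.12623 (2026).

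\bibitem{LWZ} H.~Lin, G.~Wang and W.~Zhou, Integer colorings with no rainbow $k$-term arithmetic progression, \textit{European J. Combin.} (2022); arXiv:2203.12735. Statement numbers refer to the arXiv version.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \textit{Invent. Math.} 201 (2015), 925--992.

\bibitem{Sz} E.~Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, \textit{Acta Arith.} 27 (1975), 199--245.

\end{thebibliography}

\end{document}
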